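# Hankel minors of the inversion enumerator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Sokal's conjecture that every Hankel minor of the normalized inversion enumerators of labelled trees has log-concave coefficients. The result holds more generally for Toeplitz minors, up to sign, and for parking functions of any rational slope.

## Introduction

Consider a tree on $\{1,\dots,\ell\}$, rooted at $1$. An inversion is a pair $i<j$ such that $j$ lies on the path from $i$ to the root. The inversion enumerator $I_\ell(q)$ of Mallows and Riordan [16] counts these trees by their number of inversions. In 2014 Sokal [21] conjectured that every minor of the Hankel matrix
$$
\left(\frac{I_{i+j+1}(q)}{(i+j)!}\right)_{i,j\ge 0}
$$
has non-negative coefficients, and that these coefficients form a log-concave sequence. In this article we prove both statements.

The new part is the log-concavity. The non-negativity can also be deduced from Lenart's theorem on the nabla operator [14, Thm. 4.4]. To our knowledge, log-concavity was known only for the entries of the matrix. For these it follows from Huh's theorem on $h$-vectors of matroids [10], as explained by Pappe [18]; see also [1]. A minor of higher order is an alternating sum of products of entries, and those results do not apply to it.

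We treat parking functions of any rational slope and all minors of the associated doubly infinite Toeplitz matrix. First we cancel the signs in the determinant. What remains is an integral over families of non-crossing paths, and because our paths jump at real times, these families form a single convex polytope. Next we identify the coefficients of the minor with mixed volumes of consecutive slices of that polytope. The Alexandrov–Fenchel inequality then gives an inequality stronger than log-concavity. This last step adapts an argument of Berget, Spink and Tseng [3].

As applications we obtain log-concavity for the Hankel minors of the normalized generating polynomials of connected graphs, and, up to sign, for the Hilbert series of $\nabla^s s_{\lambda/\mu}$ at $t=1$.

**Contents.** 1. Notations. 2. Computation of some determinants. 3. Slices of a polytope. 4. Return to the inversion enumerator. 5. Examples.

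## 1. Notations

We call a non-zero polynomial $\sum_j b_jq^j$ *log-concave* if its coefficients are non-negative, the indices $j$ with $b_j>0$ form an interval, and $b_j^2\ge b_{j-1}b_{j+1}$ for all $j$.

We fix positive integers $r$ and $s$, and we put
$$
u_k:=\lfloor (k-1)s/r\rfloor+1\qquad(k\in\mathbb Z).
$$
This sequence is non-decreasing, and for all $k,x\in\mathbb Z$ we have
$$
u_{k+r}=u_k+s,\qquad u_{rx}\le sx,\qquad u_{rx+1}=sx+1. \tag{1.1}
$$

Let $\ell\ge0$. A *parking function of size $\ell$* is a sequence $p=(p_1,\dots,p_{r\ell})$ of positive integers whose $k$-th smallest term is at most $u_k$, for every $k$. Its *area* is $\sum_{k=1}^{r\ell}(u_k-p_k)$. We define
$$
a_\ell(q):=\frac1{(r\ell)!}\sum_p q^{\operatorname{area}(p)},
$$
where $p$ ranges over the parking functions of size $\ell$. Thus $a_0=1$. We put $a_\ell=0$ for $\ell<0$.

We call $r=s=1$ the *classical case*. In this case a theorem of Kreweras [13] states that
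$$
a_\ell(q)=I_{\ell+1}(q)/\ell!. \tag{1.2}
$$

For two sets of integers $X=\{x_1<\dots<x_N\}$ and $Y=\{y_1<\dots<y_N\}$ we write
$$
D_{X,Y}(q):=\det\big(a_{y_j-x_i}(q)\big)_{1\le i,j\le N}.
$$
We write $X\le Y$ if $x_i\le y_i$ for all $i$. If this condition fails, then no permutation $w\in\mathfrak S_N$ satisfies $x_i\le y_{w(i)}$ for all $i$, and so $D_{X,Y}=0$.

Assume $X\le Y$. Place an opening bracket at each point of $X$ and a closing bracket at each point of $Y$. At a common point, the opening bracket comes first. The resulting word is balanced. We let $w_0\in\mathfrak S_N$ be the permutation for which the bracket at $x_i$ is closed at $y_{w_0(i)}$.

By a *marked order polytope* we mean an $n$-dimensional polytope in $\mathbb R^n$ defined by inequalities of the forms $t_e\le t_f$, $t_e\le c$ and $t_e\ge c$, with $c\in\mathbb Z$. The space $\mathbb R^0$ has volume $1$.

## 2. Computation of some determinants

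In this section we assume $X\le Y$, and we express $D_{X,Y}$ as an integral over a marked order polytope of dimension
$$
n:=r\sum_{i=1}^N(y_i-x_i).
$$
We use the cancellation of crossing paths of Karlin–McGregor and Lindström–Gessel–Viennot [11, 8]. Our paths begin and end on their common boundary, so only one permutation survives. Kret [12, §2.4] uses this reduction for weighted lattice paths below a line of rational slope. Nested Dyck paths also occur in [14, 15, 4]. We need a version in continuous time, which we prove in full.

### 2.1. Paths with real jump times

Let $x\le y$ be integers. A *path from $x$ to $y$* is a family of real numbers $(t_k)_{rx<k\le ry}$ such that
$$
sx\le t_{rx+1}\le t_{rx+2}\le\dots\le t_{ry}\qquad\text{and}\qquad t_k\le u_k\ \text{ for all }k.
$$
The path starts on level $rx$ at time $sx$, jumps to level $k$ at time $t_k$, and stays on level $ry$ forever. Its *weight* is $\prod_k q^{u_k-1-\lfloor t_k\rfloor}$. We write $\Pi(x,y)$ for the set of these paths.

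**Lemma 2.1.** *The integral of the weight over $\Pi(x,y)$ is $a_{y-x}(q)$.*

*Proof.* By (1.1) we may subtract $rx$ from the levels and $sx$ from the times. So assume $x=0$. The weight is a symmetric function of the coordinates. Hence $(ry)!$ times the integral equals the integral of the weight over all $t\in\mathbb R_{\ge0}^{ry}$ whose $k$-th smallest coordinate is at most $u_k$ for every $k$. Up to a null set, this region is the union of the cubes $\prod_k[p_k-1,p_k)$, with $p$ a parking function of size $y$. On such a cube the weight is $q^{\operatorname{area}(p)}$. ∎

### 2.2. Wirings

For $k\in\mathbb Z$ we put
$$
m_k:=\#\{i: rx_i<k\}-\#\{j: ry_j<k\}.
$$
For every $w\in\mathfrak S_N$ with $x_i\le y_{w(i)}$ for all $i$, we have
$$
m_k=\#\{i: rx_i<k\le ry_{w(i)}\}. \tag{2.1}
$$
In particular $m_k\ge0$ and $\sum_k m_k=n$. We index the coordinates of $\mathbb R^n$ as $t_{k,i}$, with $k\in\mathbb Z$ and $1\le i\le m_k$.

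To each level $k$ we attach two lists.

- The list $\alpha_k$ of *arrivals* is $(t_{k,1},\dots,t_{k,m_k})$, followed by the constant $sx$ if $k=rx$ with $x\in X$.
- The list $\beta_k$ of *departures* is $(t_{k+1,1},\dots,t_{k+1,m_{k+1}})$, followed by $+\infty$ if $k=ry$ with $y\in Y$.

By the definition of $m_k$ the two lists have the same length. We denote it by $e_k$. It is zero for all but finitely many $k$.

A *wiring* is a family $\pi=(\pi_k)$ of permutations $\pi_k\in\mathfrak S_{e_k}$. It connects the arrival $\alpha_{k,i}$ to the departure $\beta_{k,\pi_k(i)}$. Each finite departure from level $k$ is an arrival on level $k+1$. We can therefore start at the constant arrival attached to $x_i$ and follow the wiring until we reach a departure $+\infty$, attached to some $y_j$. We call the resulting sequence the *strand* of $x_i$, and we put $w_\pi(i):=j$.

Following the wiring backwards shows that every arrival and every departure lies on exactly one strand. In particular $w_\pi\in\mathfrak S_N$.

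**Lemma 2.2.** *For the identity wiring, the arrivals on each level are listed in increasing order of the starting points of their strands, and $w_\pi=w_0$. For an arbitrary wiring we have*
$$
\operatorname{sign}(w_\pi)=\operatorname{sign}(w_0)\prod_k\operatorname{sign}(\pi_k).
$$

*Proof.* Under the identity wiring a strand keeps its position from one level to the next. A new strand is added at the end of the list, and a strand that stops is the last one in the list. This gives the order of the arrivals, and it is the rule by which brackets are matched.

Two different arrivals on one level lie on different strands. Composing one $\pi_k$ with a transposition therefore exchanges the tails of two strands, and so changes $w_\pi$ by a transposition. The sign formula follows. ∎

### 2.3. The polytope of non-crossing paths

**Definition 2.3.** We let $K_{X,Y}\subset\mathbb R^n$ be the set of points such that $t_{k,i}\le u_k$ for all $k,i$, and such that on every level $k$ we have
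$$
\alpha_{k,1}\le\beta_{k,1}\le\alpha_{k,2}\le\beta_{k,2}\le\dots\le\alpha_{k,e_k}\le\beta_{k,e_k}. \tag{2.2}
$$

Condition (2.2) says that each path leaves a level before the next path arrives there.

**Lemma 2.4.** *The set $K_{X,Y}$ is a marked order polytope.*

*Proof.* The inequalities have the required form. Consider the strands of the identity wiring. A coordinate $t_{k,i}$ on the strand of $x$ satisfies $sx\le t_{k,i}\le u_k$, so $K_{X,Y}$ is bounded.

It remains to find an interior point. For each $x\in X$, give the coordinates on the strand of $x$ strictly increasing values in $(sx,sx+1)$. Then $t_{k,i}<u_k$ by (1.1), and $\alpha_{k,i}<\beta_{k,i}$.

Let $i<e_k$. The departure $\beta_{k,i}$ is finite and lies on the strand of some $x$. By Lemma 2.2, the arrival $\alpha_{k,i+1}$ lies on the strand of some $x'>x$. Hence
$$
\beta_{k,i}<sx+1\le sx'\le\alpha_{k,i+1}.
$$
All defining inequalities are thus strict at this point. ∎

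**Proposition 2.5.** *Put $U:=\sum_k m_k(u_k-1)$. Then*
$$
D_{X,Y}(q)=\operatorname{sign}(w_0)\int_{K_{X,Y}}q^{\,U-\sum_{k,i}\lfloor t_{k,i}\rfloor}\,dt.
$$

*Proof.* Expand the determinant and apply Lemma 2.1. We obtain a sum over the permutations $w$ with $x_i\le y_{w(i)}$ for all $i$. The term of $w$ is $\operatorname{sign}(w)$ times the integral, over $\prod_i\Pi(x_i,y_{w(i)})$, of the product of the weights. Throughout the proof we discard the null sets where two coordinates agree or where a coordinate is an integer.

By (2.1), exactly $m_k$ paths in such a family jump to level $k$. We list their jump times in increasing order as $t_{k,1},\dots,t_{k,m_k}$. This gives a point of
$$
\Omega:=\{t\in\mathbb R^n: t_{k,1}<\dots<t_{k,m_k}<u_k\text{ for all }k\}.
$$
The family also determines a wiring $\pi$, which connects the arrival and the departure of each path on each level. This wiring satisfies $w_\pi=w$ and
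$$
\alpha_{k,i}\le\beta_{k,\pi_k(i)}\qquad\text{for all }k,i. \tag{2.3}
$$
Conversely, if $t\in\Omega$ and $\pi$ satisfy (2.3), then the strands of $\pi$ form a family of paths. The two constructions are inverse to each other. For fixed $\pi$ they only permute coordinates, so they preserve Lebesgue measure.

The product of the weights is $q^{U-\sum\lfloor t_{k,i}\rfloor}$, which does not depend on $\pi$. We sum over $\pi$ and use Lemma 2.2 to get
$$
D_{X,Y}(q)=\operatorname{sign}(w_0)\int_\Omega q^{\,U-\sum\lfloor t_{k,i}\rfloor}\prod_k\det\big(\mathbf 1[\alpha_{k,i}\le\beta_{k,j}]\big)_{1\le i,j\le e_k}\,dt. \tag{2.4}
$$

The determinants in (2.4) are the usual interlacing determinants (cf. [23]). For $t\in\Omega$ both lists $\alpha_k$ and $\beta_k$ are increasing; for $\alpha_k$ this uses the inequality $u_{rx}\le sx$ of (1.1). Row $i$ of the matrix is therefore the indicator function of a set $\{j: j\ge j_i\}$, where
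$$
1\le j_1\le\dots\le j_{e_k}\le e_k+1.
$$
Unless $j_i=i$ for all $i$, the matrix has a zero row or two equal rows. If $j_i=i$ for all $i$, its determinant is $1$. Outside the discarded null set, this last condition is (2.2). So the product in (2.4) is almost everywhere the indicator function of $K_{X,Y}$. ∎

## 3. Slices of a polytope

The goal of this section is to show that the integral in Proposition 2.5 is log-concave.

The use of mixed volumes of slices of order polytopes goes back to Stanley [22]. Berget, Spink and Tseng [3] write the $h$-vector of a matroid as intersection numbers of consecutive hypersimplices, and they deduce an inequality of the shape (3.4) below. Gao and Yuan [7] use consecutive mixed volumes in the setting of zonotopes. The mechanism of this section is that of [3]. Our polytopes do not come from matroids, so we give complete proofs in terms of convex geometry.

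### 3.1. Mixed volumes

Let $d\ge2$. We use the following facts about the mixed volume $V(P_1,\dots,P_d)$ of polytopes in $\mathbb R^d$ [20, §5.1 and §7.3].

It is symmetric, it is linear in each argument for non-negative Minkowski combinations, and $V(P,\dots,P)=\operatorname{vol}(P)$. It vanishes if one argument is a point. It is positive if all arguments have non-empty interior.

For a unit vector $v$, let $h_P(v)$ be the maximum of $\langle v,\cdot\rangle$ on $P$, and let $P^v$ be the face where this maximum is attained. Then
$$
V(P_1,\dots,P_d)=\frac1d\sum_v h_{P_1}(v)\,V'(P_2^v,\dots,P_d^v). \tag{3.1}
$$
Here $V'$ is the mixed volume in dimension $d-1$, and only finitely many unit vectors contribute.

Finally, the Alexandrov–Fenchel inequality states that
$$
V(P,Q,P_3,\dots,P_d)^2\ge V(P,P,P_3,\dots,P_d)\,V(Q,Q,P_3,\dots,P_d). \tag{3.2}
$$

### 3.2. Consecutive slices

For the rest of this section $K\subset\mathbb R^n$ is a marked order polytope with $n\ge3$. We put $d:=n-1$ and $\varphi(t):=t_1+\dots+t_n$.

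On the affine hull of a face of $K$, the coordinates fall into blocks of equal coordinates. Each block is either free or fixed at an integer. Hence the vertices of $K$ are integral, and each edge is parallel to a non-zero vector with entries $0$ and $1$. In particular $\varphi$ is not constant on any edge. It follows that *a face on which $\varphi$ is constant is a vertex*.

Write $\varphi(K)=[A,B]$, with $A,B\in\mathbb Z$. For $t\in\mathbb R^n$ let $t'\in\mathbb R^d$ be the vector of its first $d$ coordinates. We define
$$
K_z:=\{t': t\in K,\ \varphi(t)=z\}\qquad(A\le z\le B),
$$
and $K_z:=\{0\}$ for all other real $z$. Then $K_z$ has non-empty interior if $A<z<B$, and it is a point otherwise. We abbreviate
$$
V(z_1,\dots,z_d):=V(K_{z_1},\dots,K_{z_d}).
$$

**Lemma 3.1.** *Fix $z_2,\dots,z_d\in\mathbb R$ and put $f(z):=V(z,z_2,\dots,z_d)$.*

*(i) The function $f$ is affine on $[k,k+1]$ for every $k\in\mathbb Z$.*

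*(ii) If the consecutive integers $j+1,\dots,j+m$ all occur among $z_2,\dots,z_d$, then $f$ is affine on $[j,j+m+1]$.*

*Proof.* Let $v\in\mathbb R^d$ be a unit vector, and put $g_v(z):=h_{K_z}(v)$ for $z\in[A,B]$. The image of $K$ under $t\mapsto(\varphi(t),\langle v,t'\rangle)$ is a polygon, and the graph of $g_v$ is its upper boundary. So $g_v$ is continuous and piecewise affine.

Suppose that $g_v$ changes slope at $z\in(A,B)$. Then $(z,g_v(z))$ is a vertex of the polygon. Its inverse image in $K$ is a face on which $\varphi$ is constant, and is therefore a vertex. We conclude that $z$ is an integer and that $K_z^v$ is a point.

For $A\le k<B$, every $g_v$ is thus affine on $[k,k+1]$, and (i) follows from (3.1). On the other unit intervals $f$ vanishes.

For (ii) it now suffices to show that
$$
f(k-1)-2f(k)+f(k+1)=0
$$
whenever the integer $k$ occurs among $z_2,\dots,z_d$. If $k\notin(A,B)$, then $K_k$ is a point and $f=0$. If $k\in(A,B)$, then by (3.1) the left hand side equals
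$$
\frac1d\sum_v\big(g_v(k-1)-2g_v(k)+g_v(k+1)\big)\,V'(K_{z_2}^v,\dots,K_{z_d}^v).
$$
The first factor of a term vanishes unless $g_v$ changes slope at $k$. In that case $K_k^v$ is a point, and the second factor vanishes. ∎

For $j\in\mathbb Z$ we define
$$
c_j:=V(j+1,j+2,\dots,j+d). \tag{3.3}
$$

**Proposition 3.2.** *We have $c_j>0$ for $A\le j\le B-n$, and $c_j=0$ otherwise. For every $j$,*
$$
(n-1)^2c_j^2\ \ge\ \big(c_j+(n-2)c_{j-1}\big)\big(c_j+(n-2)c_{j+1}\big). \tag{3.4}
$$
*Consequently $c_j^2\ge c_{j-1}c_{j+1}$. If $c_j^2=c_{j-1}c_{j+1}>0$, then $c_{j-1}=c_j=c_{j+1}$.*

*Proof.* All slices in (3.3) have non-empty interior if $A<j+1$ and $j+d<B$. Otherwise one of them is a point. This gives the first statement.

Let $R$ denote the list $j+2,\dots,j+d-1$, which is empty if $d=2$. By Lemma 3.1, the function $z\mapsto V(z,j+1,R)$ is affine on $[j,j+d]$. Its values at the two ends are $c_{j-1}$ and $c_j$. Therefore
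$$
V(j+1,j+1,R)=\frac{(d-1)c_{j-1}+c_j}{d}.
$$
In the same way, $z\mapsto V(z,j+d,R)$ is affine on $[j+1,j+d+1]$, with end values $c_j$ and $c_{j+1}$. Therefore
$$
V(j+d,j+d,R)=\frac{c_j+(d-1)c_{j+1}}{d}.
$$
Since $V(j+1,j+d,R)=c_j$, inequality (3.2) gives (3.4).

By the Cauchy–Schwarz inequality, the right hand side of (3.4) is at least
$$
\big(c_j+(n-2)\sqrt{c_{j-1}c_{j+1}}\big)^2.
$$
As $n\ge3$, we get $c_j\ge\sqrt{c_{j-1}c_{j+1}}$.

If $c_j^2=c_{j-1}c_{j+1}>0$, then (3.4) reduces to $c_{j-1}+c_{j+1}\le2c_j$. The inequality of arithmetic and geometric means then forces the three numbers to be equal. ∎

### 3.3. Integer parts

We now identify the numbers $c_j$. Let $M_m$ be the density of the sum of $m$ independent uniform variables on $[0,1]$, that is, the cardinal B-spline of order $m$. It is supported on $[0,m]$. The function $M_2$ is the hat function with peak $M_2(1)=1$. We use the standard recursion [5]
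$$
m\,M_{m+1}(z)=z\,M_m(z)+(m+1-z)\,M_m(z-1). \tag{3.5}
$$

**Lemma 3.3.** *For all $z\in\mathbb R$ we have $\operatorname{vol}(K_z)=\sum_j c_j\,M_n(z-j)$.*

*Proof.* We show by induction on $m=1,\dots,d$ that
$$
V(z,\dots,z)=\sum_j M_{m+1}(z-j)\,V(j+1,\dots,j+m,z,\dots,z). \tag{3.6}
$$
The case $m=d$ is the lemma. The case $m=1$ is linear interpolation in the first argument, which is valid by Lemma 3.1(i).

Assume (3.6) for some $m<d$. The term of index $j$ vanishes unless $z\in[j,j+m+1]$. For such $z$, we apply Lemma 3.1(ii) to one of the arguments $z$. The mixed volume in this term becomes
$$
\frac{j+m+1-z}{m+1}\,V(j,\dots,j+m,z,\dots,z)+\frac{z-j}{m+1}\,V(j+1,\dots,j+m+1,z,\dots,z).
$$
After this substitution, the total coefficient of $V(j+1,\dots,j+m+1,z,\dots,z)$ is
$$
\frac{(z-j)\,M_{m+1}(z-j)+(j+m+2-z)\,M_{m+1}(z-j-1)}{m+1}.
$$
By (3.5) this equals $M_{m+2}(z-j)$. ∎

**Proposition 3.4.** *For every $j\in\mathbb Z$ we have*
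$$
c_j=\operatorname{vol}\{t\in K:\lfloor t_1\rfloor+\dots+\lfloor t_n\rfloor=j\},
$$
*and $n!\,c_j$ is an integer.*

*Proof.* Write $v_j$ for the volume on the right. For $\sigma\in\mathfrak S_n$ put
$$
\Delta_\sigma:=\{f\in\mathbb R^n:0<f_{\sigma(1)}<\dots<f_{\sigma(n)}<1\}.
$$
No defining hyperplane of $K$ meets a simplex $p+\Delta_\sigma$ with $p\in\mathbb Z^n$. Up to a null set, $K$ is therefore a disjoint union of such simplices. The number of those with $\varphi(p)=j$ is $n!\,v_j$.

The function $\varphi$ is symmetric, so the image under $\varphi$ of Lebesgue measure on $\Delta_\sigma$ does not depend on $\sigma$. The simplices $\Delta_\sigma$ fill the unit cube, so this image has density $M_n/n!$. Hence the image of Lebesgue measure on $K$ has density $\sum_jv_jM_n(z-j)$.

This density is also $\operatorname{vol}(K_z)$, because the map $t\mapsto(t',\varphi(t))$ has determinant $1$. By Lemma 3.3, the finite sum $\sum_j(c_j-v_j)M_n(z-j)$ vanishes almost everywhere. If there were a smallest $j$ with $c_j\ne v_j$, the sum would be non-zero on $(j,j+1)$. So $c_j=v_j$ for all $j$. ∎

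## 4. Return to the inversion enumerator

### 4.1. The main argument

**Theorem 4.1.** *Let $r,s$ be positive integers. Let $X\le Y$, and put $n=r\sum_i(y_i-x_i)$. Then*
$$
\operatorname{sign}(w_0)\,n!\,D_{X,Y}(q)=\sum_j b_jq^j
$$
*is a log-concave polynomial with integer coefficients. If $b_j>0$, then $b_j^2>b_{j-1}b_{j+1}$ unless $b_{j-1}=b_j=b_{j+1}$. If $n\ge3$, then for all $j$ we have*
$$
(n-1)^2b_j^2\ \ge\ \big(b_j+(n-2)b_{j-1}\big)\big(b_j+(n-2)b_{j+1}\big). \tag{4.1}
$$

*Proof.* By Lemma 2.4, $K=K_{X,Y}$ is a marked order polytope. By Proposition 2.5,
$$
b_j=n!\,\operatorname{vol}\Big\{t\in K:\sum_{k,i}\lfloor t_{k,i}\rfloor=U-j\Big\}. \tag{4.2}
$$
These numbers count simplices $p+\Delta_\sigma$ in $K$, as in the proof of Proposition 3.4. So they are non-negative integers, and they are not all zero.

Assume $n\ge3$. Proposition 3.4 gives $b_j=n!\,c_{U-j}$, and all statements follow from Proposition 3.2.

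If $n\le2$, we apply the two propositions to the marked order polytope $K\times[0,1]^3$ instead. The three new coordinates have integer part $0$ almost everywhere, so the volumes in (4.2) do not change. ∎

We now deduce Sokal's conjecture.

**Theorem 4.2.** *For all positive integers $r,s$, every minor of the Hankel matrix $(a_{i+j}(q))_{i,j\ge0}$ is log-concave. In particular, every minor of*
$$
\big(I_{i+j+1}(q)/(i+j)!\big)_{i,j\ge0}
$$
*is a non-zero polynomial whose coefficients are non-negative, have no internal zeros, and form a log-concave sequence.*

*Proof.* Let the minor have rows $i_1<\dots<i_N$ and columns $j_1<\dots<j_N$. Take
$$
X=\{-i_N<\dots<-i_1\},\qquad Y=\{j_1<\dots<j_N\}.
$$
Every opening bracket precedes every closing bracket. Hence $X\le Y$, and $w_0$ is the permutation that reverses the order.

The matrix defining $D_{X,Y}$ is the given submatrix with its rows reversed. So the minor equals $\operatorname{sign}(w_0)D_{X,Y}$, and Theorem 4.1 applies. The last statement is the classical case, by (1.2). ∎

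**Remark.** Sokal [21] also made conjectures about the polynomials $I_{\ell+1}(q)$ without the factor $1/\ell!$. We do not treat those here. The factorial is what makes $a_\ell$ an integral over ordered jump times in Lemma 2.1.

### 4.2. Application: Connected graphs

Let $C_\ell(v)$ be the polynomial that counts the connected simple graphs on $\{1,\dots,\ell\}$ by their number of edges.

**Corollary 4.3.** *Every minor of $\big(C_{i+j+1}(v)/(i+j)!\big)_{i,j\ge0}$ is log-concave.*

*Proof.* We have $C_{\ell+1}(v)=v^\ell I_{\ell+1}(1+v)$ [16]. So the minor is a power of $v$ times $P(1+v)$, where $P(q)$ is the corresponding minor in Theorem 4.2. By a theorem of Hoggar [9] (see also [6]), $P(1+v)$ is log-concave whenever $P(q)$ is. ∎

### 4.3. Application: The nabla operator

Let $\nabla$ be the Bergeron–Garsia operator on symmetric functions, with parameters $q$ and $t$. We use the usual notations $e_\ell$, $h_\ell$ and $s_{\lambda/\mu}$ for the elementary, complete and skew Schur functions. The *Hilbert series* of a symmetric function $F$ of degree $n$ is $\langle F,h_1^n\rangle$.

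We recall two facts. At $t=1$ the operator $\nabla$ is a ring homomorphism [2]. Also, at $t=1$ the Hilbert series of $\nabla^se_\ell$ is the area enumerator $\ell!\,a_\ell(q)$ for the parameters $(r,s)=(1,s)$. This is a special case of the rational shuffle theorem [17].

**Corollary 4.4.** *Let $s\ge1$ and let $\mu\subseteq\lambda$ be partitions. At $t=1$, the Hilbert series of $\nabla^ss_{\lambda/\mu}$ is, up to sign, a log-concave polynomial in $q$.*

*Proof.* Put $n=|\lambda|-|\mu|$. The map that sends a homogeneous $F$ of degree $m$ to $\langle F,h_1^m\rangle/m!$ is a ring homomorphism, namely the exponential specialization. Its composite with $\nabla^s|_{t=1}$ sends $e_\ell$ to $a_\ell(q)$. The dual Jacobi–Trudi identity therefore gives
$$
\langle\nabla^ss_{\lambda/\mu},h_1^n\rangle\big|_{t=1}=n!\,\det\big(a_{\lambda'_i-\mu'_j-i+j}(q)\big)_{1\le i,j\le\lambda_1}.
$$
The determinant is $D_{X,Y}$ for $X=\{\mu'_j-j\}$ and $Y=\{\lambda'_i-i\}$. We have $X\le Y$ because $\mu\subseteq\lambda$. Now apply Theorem 4.1. ∎

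**Remark.** For $\mu=\emptyset$ this polynomial counts the nested labelled Dyck paths of Loehr and Warrington by area [15, 4].

## 5. Examples

### 5.1. The leading Hankel determinants

Consider $H_N:=\det(a_{i+j})_{0\le i,j<N}$ in the classical case. For $0\le h<N$ there is one strand from $-h$ to $h$. We write $t^h_k$ for its jump times, where $-h<k\le h$, and we put $t^h_{-h}:=-h$. The polytope is given by
$$
t^h_{k-1}\le t^h_k\le k\quad(-h<k\le h),\qquad t^h_k\le t^{h-1}_{k-1}\quad(-h+2\le k\le h).
$$
Its smallest point is $t^h_k=-h$. Iterating the last inequality gives $t^h_k\le k-\lfloor(k+h)/2\rfloor$, and these upper bounds are themselves the coordinates of a point of the polytope. By Proposition 3.2, applied as in the proof of Theorem 4.1, the monomial $q^j$ occurs in $H_N$ if and only if
$$
\sum_{h<N}h^2\ \le\ j\ \le\ \sum_{h<N}\binom{2h}2.
$$

Take $N=3$. Write $a,b,c,e$ for the jump times of the outer strand and $f,g$ for those of the middle strand. The inequalities become
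$$
-2\le a\le b\le-1\le f\le g\le0,\qquad b\le c\le f,\qquad c\le e\le g.
$$
The pair $(\lfloor c\rfloor,\lfloor e\rfloor)$ is almost everywhere one of $(-1,-1)$, $(-2,-1)$ and $(-2,-2)$. The three regions have volumes $\frac1{24}$, $\frac1{18}$ and $\frac1{48}$. Hence
$$
H_3=\frac{6q^5+8q^6+3q^7}{144}.
$$
This agrees with direct expansion of the determinant, using $I_1=I_2=1$ and
$$
I_3=2+q,\qquad I_4=6+6q+3q^2+q^3,
$$
$$
I_5=24+36q+30q^2+20q^3+10q^4+4q^5+q^6.
$$

### 5.2. Cases of equality

Inequality (4.1) is attained for every $n\ge3$. In the classical case the three top coefficients of $n!\,a_n$ are $1$, $n$ and $\binom{n+1}2$. For this triple both sides of (4.1) equal $n^2(n-1)^2$.

Three equal consecutive coefficients also occur. For $r=1$ and $s\ge4$ we have
$$
a_0a_2-a_1^2=q+q^2+\dots+q^{s-1}+\tfrac12q^s.
$$

### 5.3. Unlabelled paths

Theorem 4.2 fails if one counts only the non-decreasing parking functions, that is, unlabelled Dyck paths. In the classical case their area enumerator in size $3$ is $1+2q+q^2+q^3$, which is not log-concave.
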